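\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that mesh algebras of Dynkin type have cluster tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that every mesh algebra of Dynkin type has a cluster tilting module. Such an algebra is a tensor algebra over the path algebra of a Dynkin quiver, and we check directly that the induced modules give a cluster tilting subcategory. The argument is the same in all types, and includes the case of preprojective algebras. We also recover the fact that, outside type $\mathbb{G}_2$, all maximal rigid modules are cluster tilting.
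\end{abstract}

\maketitle

\section{Introduction}

Cluster tilting modules are the basic objects of higher Auslander--Reiten theory, and they play the role of clusters in additive categorifications of cluster algebras. Few self-injective algebras have one: by a theorem of Erdmann and Holm \cite{EH}, its existence forces every module to have complexity at most one.

The mesh algebras of Dynkin type \cite{ES} are among those that do. In the simply laced types these are the preprojective algebras, and the result is due to Gei\ss, Leclerc and Schr\"oer. They build a rigid module from the Auslander algebra of a Dynkin quiver \cite{GLS-Aus}, and the cluster tilting property comes out of their study of maximal rigid modules and their endomorphism algebras \cite{GLS-rigid}. Erdmann, Gratz and Lamberti \cite[Theorem~3.4]{EGL} extend this to the types $\mathbb{B}$, $\mathbb{C}$, $\mathbb{F}$ and $\mathbb{G}$. They lift the module to a Galois cover and push it down again, using a covering theorem of Darp\"o and Iyama \cite{DI}. Asai \cite{Asai} had reached the same conclusion by generalising the construction of Buan, Iyama, Reiten and Scott \cite{BIRS}, which is based on reduced expressions in the Weyl group. For preprojective algebras, a further approach identifies the stable module category with a generalised cluster category \cite{Amiot,IO}.

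In this note we give a direct proof which uses none of these results (cf.\ Theorem \ref{T:main}). A mesh algebra $\La$ of Dynkin type has a grading whose degree zero part is the path algebra $H$ of a Dynkin quiver, and we show that
\[
	T=\bigoplus_{i\geq 0}\La_{\geq i}\cong \La\otimes_H\La
\]
is cluster tilting. There are two steps. First, $T$ is rigid, because it is induced from $H$ and the projections $\La\to\La/\La_{\geq i}$ split over $H$. Second, $\La$ is a tensor algebra over $H$, so every $\La$-module has a two-term resolution by induced modules. The only outside input is the classical description of the derived category of a Dynkin quiver, which shows that $\La$ is self-injective and has every indecomposable $H$-module as a summand.

What is new here is the proof, rather than the module. For preprojective algebras, both descriptions of $T$ appear in work of Chan, Iyama and Marczinzik \cite[Section~2.2]{CIM}; see also their survey \cite{CIM-survey}. They deduce that $T$ is cluster tilting from the triangle equivalences of Iyama and Oppermann \cite{IO} and of Yamaura \cite{Yamaura}. The view of a preprojective algebra as a module and as a tensor algebra over $H$ is classical \cite{GP,Ringel}. The link between $H$-split sequences and a module of this kind occurs, in dual form, in \cite[Theorem~2.4]{GLS-unip}.

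Section \ref{S:prelim} fixes notation and records three standard properties of mesh algebras. Section \ref{S:existence} contains the existence proof. In Section \ref{S:maximal}, which is not needed for that proof, we recover the comparison of cluster tilting and maximal rigid modules from \cite{EGL}; the mutation theory of that paper is not revisited. Section \ref{S:example} gives an example.

\section{Preliminaries}\label{S:prelim}

We fix an algebraically closed field $\bK$ of arbitrary characteristic and write $D=\Hom_\bK(-,\bK)$. Modules are finite dimensional left modules. An arrow $a$ goes from $s(a)$ to $t(a)$, and paths are composed from right to left.

\subsection{Mesh categories}

Let $\Delta$ be a quiver whose underlying graph is a simply laced Dynkin diagram, and let $H=\bK\Delta$. The quiver $\bZ\Delta$ has a vertex $v_i$ for each vertex $v$ of $\Delta$ and each $i\in\bZ$. Each arrow $a\colon v\to w$ of $\Delta$ gives arrows $a_i\colon v_i\to w_i$ and $a'_i\colon w_i\to v_{i-1}$. The translation $\tau$ raises all indices by one. The \emph{mesh category} $\cC$ is the $\bK$-linear path category of $\bZ\Delta$ modulo the relations
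\begin{equation}\label{E:mesh}
	\sum_{s(a)=v}a'_i\,a_i-\sum_{t(a)=v}a_{i-1}\,a'_i=0,
\end{equation}
one for each vertex $v_i$.

Let $\cD$ be the bounded derived category of $\modu H$, and $\ind\cD$ its full subcategory of indecomposable objects. By Gabriel's theorem, $H$ has only finitely many indecomposable modules up to isomorphism. We use the following textbook facts.

\begin{thm}[{\cite[Chapter~I, Sections~4 and~5]{Happel}}]\label{T:Happel}
\leavevmode
\begin{enumerate}
\item The indecomposable objects of $\cD$ are the shifts of the indecomposable $H$-modules.
\item There is an autoequivalence $\nu$ of $\cD$ with natural isomorphisms $D\Hom_\cD(X,Y)\cong\Hom_\cD(Y,\nu X)$.
\item There is a $\bK$-linear equivalence $F\colon\cC^{\mathrm{op}}\to\ind\cD$ which sends each $v_0$ to $He_v$, and each $a_0$ to right multiplication by $a$.
\end{enumerate}
\end{thm}

The opposite category appears in (3) because the indecomposable projective left $H$-modules form a slice of shape $\Delta^{\mathrm{op}}$. The condition on the arrows $a_0$ is a normalisation of scalars, which is possible since $\Delta$ is a tree.

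\subsection{Mesh algebras}

Let $\sigma$ be an automorphism of the quiver $\Delta$. It acts on $\bZ\Delta$ without changing indices, and the group $G=\langle\sigma\tau\rangle$ acts freely on $\bZ\Delta$ and preserves the relations \eqref{E:mesh}. The \emph{mesh algebras of Dynkin type} are the algebras $\La=\cC/G$, given by the orbit quiver $Q=\bZ\Delta/G$ with the induced relations. For $\sigma=\mathrm{id}$ one obtains the preprojective algebra $P(\Delta)$. The other cases are as follows, where $k\geq2$ and $n\geq3$.
\[
\begin{array}{c|cccc}
\La & P(\mathbb{B}_k) & P(\mathbb{C}_n) & P(\mathbb{F}_4) & P(\mathbb{G}_2)\\ \hline
\text{type of }\Delta & \mathbb{A}_{2k-1} & \mathbb{D}_{n+1} & \mathbb{E}_6 & \mathbb{D}_4\\
\text{order of }\sigma & 2&2&2&3
\end{array}
\]
Some authors write \eqref{E:mesh} with a plus sign. This gives the same algebras: multiply each $a'_i$ by $(-1)^d$, where $d$ is the distance from $s(a)$ to a chosen vertex fixed by $\sigma$.

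Each $G$-orbit of vertices or arrows has exactly one member of index $0$. Hence $Q$ has the same vertices as $\Delta$, and each arrow $a\colon v\to w$ of $\Delta$ gives two arrows $a\colon v\to w$ and $a'\colon w\to\sigma(v)$ of $Q$. The algebra $\La$ is the quotient of $\bK Q$ by the relations
\begin{equation}\label{E:relations}
	r_v=\sum_{s(a)=v}a'a-\sum_{t(a)=v}\sigma(a)\,a'.
\end{equation}

\subsection{The grading}

Give the arrows $a$ degree $0$ and the arrows $a'$ degree $1$. Every $r_v$ is homogeneous of degree $1$, so $\La=\bigoplus_{i\geq0}\La_i$ is graded, with $\La_0=H$. We write $\La_{\geq i}$ for the ideal $\bigoplus_{j\geq i}\La_j$. The following properties are well known, and we include their short proofs.

\begin{lemma}\label{L:basic}
Let $\La$ be a mesh algebra of Dynkin type.
\begin{enumerate}
\item[(a)] Multiplication $\La_i\otimes_H\La_j\to\La_{i+j}$ is bijective for all $i,j\geq0$.
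\item[(b)] As a left $H$-module, $\La$ is the direct sum of all indecomposable $H$-modules, each occurring once. In particular, $\La$ is finite dimensional.
\item[(c)] The algebra $\La$ is self-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The path algebra $\bK Q$ is the tensor algebra over $H$ of the bimodule $V$ spanned by the paths of degree $1$. The elements $r_v$ generate a sub-bimodule $R$ of $V$, so $\La$ is the tensor algebra of $V/R$ over $H$.

(b) Lifting paths from $Q$ to $\bZ\Delta$ gives $e_w\La=\bigoplus_x\cC(x,w_0)$, where $x$ runs through all vertices of $\bZ\Delta$. Left multiplication by an arrow $a$ of $\Delta$ becomes composition with $a_0$. By Theorem \ref{T:Happel}(3), we therefore have isomorphisms of left $H$-modules
\[
	\La\cong\bigoplus_x\bigoplus_w\cC(x,w_0)\cong\bigoplus_x\Hom_\cD(H,Fx).
\]
Here $Fx$ runs once through the objects $X[n]$, with $X$ an indecomposable $H$-module and $n\in\bZ$. The corresponding summand is $X$ if $n=0$, and is zero otherwise.

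(c) Given $w$, choose $y$ with $Fy\cong\nu Fw_0$. Theorem \ref{T:Happel}(2) gives $D\cC(x,w_0)\cong\cC(y,x)$, naturally in $x$. Summing over $x$ yields an isomorphism of $\La$-modules $D(e_w\La)\cong\La e_u$, where $u_0\in Gy$. So all injective $\La$-modules are projective.
\end{proof}

\subsection{Cluster tilting modules}

For a $\La$-module $U$, let $\add(U)$ be the category of direct summands of finite direct sums of copies of $U$. The module $U$ is \emph{rigid} if $\Ext^1_\La(U,U)=0$. A rigid module $U$ is \emph{maximal rigid} if $\add(U)$ contains every $M$ for which $U\oplus M$ is rigid.

\begin{definition}
A $\La$-module $U$ is \emph{cluster tilting} if
\[
	\add(U)=\{M\in\modu\La\mid\Ext^1_\La(M,U)=0\}=\{M\in\modu\La\mid\Ext^1_\La(U,M)=0\}.
\]
\end{definition}

The usual requirement that $\add(U)$ be functorially finite is automatic, as all $\Hom$-spaces are finite dimensional. Clearly, cluster tilting modules are maximal rigid.

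\section{Existence of cluster tilting modules}\label{S:existence}

From now on $\La$ is a mesh algebra of Dynkin type, and
\[
	T=\bigoplus_{i\geq0}\La_{\geq i}.
\]
Only finitely many terms of this sum are non-zero, and the first is $\La$ itself.

\subsection{Induced modules}

Call a $\La$-module \emph{induced} if it is isomorphic to $\La\otimes_HX$ for some $H$-module $X$. Lemma \ref{L:basic}(a) gives $\La_{\geq i}\cong\La\otimes_H\La_i$, so that
\[
	T\cong\La\otimes_H\La.
\]
Thus $T$ is induced, and by Lemma \ref{L:basic}(b) every induced module lies in $\add(T)$.

\begin{lemma}\label{L:rigid}
The module $T$ is rigid.
\end{lemma}

\begin{proof}
For each $i\geq0$ we have an exact sequence
\[
	\Hom_\La(T,\La)\to\Hom_\La(T,\La/\La_{\geq i})\to\Ext^1_\La(T,\La_{\geq i})\to\Ext^1_\La(T,\La).
\]
The grading splits the projection $\La\to\La/\La_{\geq i}$ as a map of $H$-modules. Since $\Hom_\La(T,-)\cong\Hom_H(\La,-)$ by adjunction, the first map is surjective. The last term is zero because $\La$ is self-injective. Hence $\Ext^1_\La(T,\La_{\geq i})=0$.
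\end{proof}

The next lemma uses the standard resolution of a module over a tensor algebra; see for example \cite[Section~1]{DLST}. No flatness over $H$ is needed.

\begin{lemma}\label{L:resolution}
For every $\La$-module $M$ there is an exact sequence $0\to T_1\to T_0\to M\to0$ with $T_0,T_1\in\add(T)$.
\end{lemma}

\begin{proof}
Consider the complex of $\La$-modules
\[
	0\to\La\otimes_H\La_1\otimes_HM\xrightarrow{\;d\;}\La\otimes_HM\xrightarrow{\;\pi\;}M\to0,
\]
where $d(\lambda\otimes b\otimes m)=\lambda b\otimes m-\lambda\otimes bm$ and $\pi(\lambda\otimes m)=\lambda m$. Its first two terms are induced, so they lie in $\add(T)$. The map $d$ sends $\La_i\otimes_H\La_1\otimes_HM$ into $(\La_{i+1}\otimes_HM)\oplus(\La_i\otimes_HM)$, and its component in the first summand is bijective by Lemma \ref{L:basic}(a). Looking at terms of highest degree, we see that $d$ is injective. By induction on the degree, every element of $\La\otimes_HM$ is congruent to some $1\otimes m$ modulo the image of $d$. Since $\pi(1\otimes m)=m$, the complex is exact.
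\end{proof}

\subsection{The main theorem}

\begin{thm}\label{T:main}
Let $\La$ be a mesh algebra of Dynkin type, that is, a preprojective algebra of type $\mathbb{A}$, $\mathbb{D}$ or $\mathbb{E}$, or one of $P(\mathbb{B}_k)$ for $k\geq2$, $P(\mathbb{C}_n)$ for $n\geq3$, $P(\mathbb{F}_4)$ and $P(\mathbb{G}_2)$. Then $T=\bigoplus_{i\geq0}\La_{\geq i}$ is a cluster tilting $\La$-module.
\end{thm}

\begin{proof}
By Lemma \ref{L:rigid}, it remains to show that $M\in\add(T)$ whenever $\Ext^1_\La(M,T)=0$ or $\Ext^1_\La(T,M)=0$. In the first case the sequence of Lemma \ref{L:resolution} splits, so $M$ is a summand of $T_0$.

In the second case, embed $M$ in an injective module $I$, and apply Lemma \ref{L:resolution} to obtain an exact sequence $0\to T_1\to T_0\to I/M\to0$. The pullback $E$ of $I\to I/M\leftarrow T_0$ fits into exact sequences
\[
	0\to T_1\to E\to I\to0\qquad\text{and}\qquad0\to M\to E\to T_0\to0.
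\]
The first splits because $I$ is projective, so $E\cong T_1\oplus I$ lies in $\add(T)$. The second splits because $\Ext^1_\La(T,M)=0$, so $M\in\add(T)$.
\end{proof}

The summands of $T$ can be read off at once.

\begin{corollary}\label{C:summands}
The module $T$ is basic, and its indecomposable summands are the modules $\La\otimes_HX$ with $X$ an indecomposable $H$-module. Their number is the number of positive roots of $\Delta$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:basic}(b), $T$ is the direct sum of these modules. The additive functor $M\mapsto M/\La_{\geq1}M$ takes $\La\otimes_HX$ back to $X$, and it annihilates no non-zero module because $\La_{\geq1}$ is nilpotent. So these modules are indecomposable and pairwise non-isomorphic. Gabriel's theorem gives their number.
\end{proof}

\begin{remark}
The proof of Theorem \ref{T:main} applies to any non-negatively graded algebra with the three properties in Lemma \ref{L:basic}. These also hold for $\cC/\langle\sigma\tau^m\rangle$ with $m\geq1$. Here the degree zero part is a product of $m$ copies of $\bK\Delta$, one for each orbit of slices, and the proofs of (b) and (c) are applied to each slice in turn. So these algebras, which are also treated in \cite{Asai}, have cluster tilting modules for the same reason.
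\end{remark}

\section{Equivariance and maximal rigid modules}\label{S:maximal}

Extend $\sigma$ to $Q$ by $\sigma(a')=\sigma(a)'$. Then $\sigma(r_v)=r_{\sigma(v)}$, so $\sigma$ is an automorphism of $\La$. For a module $M$, let ${}_\sigma M$ be the twisted module, on which $\lambda$ acts as $\sigma(\lambda)$ does on $M$. We call $M$ \emph{$\sigma$-equivariant} if ${}_\sigma M\cong M$. This is the notion called $\gamma$-equivariance in \cite{EGL}, where $\gamma$ agrees with $\sigma$ up to an inner automorphism.

\subsection{$\Ext^1$-symmetry}

The following formula can be read off from the relations, by the method Crawley-Boevey uses for preprojective algebras \cite[Lemma~1]{CB}.

\begin{lemma}\label{L:symmetry}
For all $\La$-modules $M$ and $N$ we have $D\Ext^1_\La(M,N)\cong\Ext^1_\La({}_\sigma N,M)$.
\end{lemma}

\begin{proof}
Define a permutation $\alpha\mapsto\bar\alpha$ of the arrows of $Q$ by $a\mapsto a'$ and $a'\mapsto\sigma(a)$, and set $\eps(a)=1$ and $\eps(a')=-1$. Then $\bar\alpha$ goes from $t\alpha$ to $\sigma s\alpha$, and
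\[
	\bar{\bar\alpha}=\sigma\alpha,\qquad\eps(\bar\alpha)=-\eps(\alpha),\qquad r_v=\sum_{s\alpha=v}\eps(\alpha)\,\bar\alpha\alpha.
\]
View modules as representations of $Q$, and let $C(M,N)$ be the complex
\[
	\bigoplus_v\Hom_\bK(M_v,N_v)\xrightarrow{d^0}\bigoplus_\alpha\Hom_\bK(M_{s\alpha},N_{t\alpha})\xrightarrow{d^1}\bigoplus_v\Hom_\bK(M_v,N_{\sigma v})
\]
in degrees $0,1,2$, with
\[
	(d^0f)_\alpha=N_\alpha f_{s\alpha}-f_{t\alpha}M_\alpha,\qquad(d^1g)_v=\sum_{s\alpha=v}\eps(\alpha)(N_{\bar\alpha}g_\alpha+g_{\bar\alpha}M_\alpha).
\]
The matrices $\left(\begin{smallmatrix}N_\alpha&g_\alpha\\0&M_\alpha\end{smallmatrix}\right)$ satisfy the relations \eqref{E:relations} exactly when $d^1g=0$, and two such families $g$ give equivalent extensions exactly when they differ by some $d^0f$. So the middle cohomology of $C(M,N)$ is $\Ext^1_\La(M,N)$.

There are perfect pairings $\langle h,g\rangle$ between $h\in C^i({}_\sigma N,M)$ and $g\in C^{2-i}(M,N)$, given for $i=0,1,2$ by
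\[
	\sum_v\tr(h_vg_v),\qquad\sum_\alpha\eps(\alpha)\tr(h_\alpha g_{\bar\alpha}),\qquad\sum_v\tr(h_vg_{\sigma v}).
\]
For $h$ and $g$ of the appropriate degrees we have
\begin{align*}
	\langle h,d^1g\rangle&=\sum_\alpha\eps(\alpha)\tr(h_{s\alpha}N_{\bar\alpha}g_\alpha)+\sum_\alpha\eps(\alpha)\tr(h_{s\alpha}g_{\bar\alpha}M_\alpha)=\langle d^0h,g\rangle,\\
	\langle h,d^0g\rangle&=\sum_\alpha\eps(\alpha)\tr(h_\alpha N_{\bar\alpha}g_{t\alpha})-\sum_\alpha\eps(\alpha)\tr(h_\alpha g_{\sigma s\alpha}M_{\bar\alpha})=-\langle d^1h,g\rangle.
\end{align*}
In each line, the last equality follows on replacing $\alpha$ by $\bar\alpha$ in the first sum and using cyclicity of the trace in the second. Thus the two complexes are dual up to sign, and their middle cohomologies are dual.
\end{proof}

\subsection{Maximal rigid modules}

The next theorem recovers \cite[Theorem~5.3, Theorem~7.1(3) and Corollary~7.3]{EGL}. The arguments are adapted from known ones. The proof of (2) is that of \cite[Lemma~5.2]{EGL}, the approximation step follows \cite[Lemma~5.1]{GLS-rigid}, and the last step is a module version of a result of Zhou and Zhu \cite[Theorem~2.6]{ZZ}; see also \cite{YZZ}.

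\begin{thm}\label{T:maximal}
Let $U$ be a basic $\La$-module.
\begin{enumerate}
\item The module $U$ is cluster tilting if and only if it is maximal rigid and $\sigma$-equivariant.
\item If $\La$ is not $P(\mathbb{G}_2)$ and $U$ is maximal rigid, then $U$ is $\sigma$-equivariant, and hence cluster tilting.
\end{enumerate}
\end{thm}

\begin{proof}
If $U$ is rigid, then $\Ext^1_\La({}_\sigma U,U)=0$ by Lemma \ref{L:symmetry}. For $U$ cluster tilting, this gives ${}_\sigma U\in\add(U)$. In the situation of (2) we have $\sigma^2=\mathrm{id}$, so twisting gives $\Ext^1_\La(U,{}_\sigma U)=0$ as well. Then $U\oplus{}_\sigma U$ is rigid, and again ${}_\sigma U\in\add(U)$. In both cases ${}_\sigma U\cong U$, since the two modules are basic of the same dimension.

It remains to show that a $\sigma$-equivariant maximal rigid module $U$ is cluster tilting. By Lemma \ref{L:symmetry},
\begin{equation}\label{E:both}
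	\Ext^1_\La(M,U)=0\iff\Ext^1_\La(U,M)=0
\end{equation}
for every module $M$. Also $\La\in\add(U)$, since $\La$ is both projective and injective.

We claim that every rigid module $X$ has an exact sequence
\begin{equation}\label{E:approx}
	0\to X\xrightarrow{\;f\;}U'\to U''\to0\qquad\text{with }U',U''\in\add(U).
\end{equation}
Take for $f$ a left $\add(U)$-approximation, that is, a map to a module in $\add(U)$ through which all maps $X\to U$ factor. It is injective because $\add(U)$ contains the injective modules. Its cokernel $U''$ satisfies $\Ext^1_\La(U'',U)=0$, and so $\Ext^1_\La(U,U'')=0$ by \eqref{E:both}. As $X$ is rigid, every map $X\to U''$ lifts to $U'$, and therefore factors through $f$. Hence $\Ext^1_\La(U'',U'')$ embeds in $\Ext^1_\La(U',U'')=0$. So $U\oplus U''$ is rigid, and the claim follows from maximality.

Now let $M$ satisfy the two conditions in \eqref{E:both}. Take $0\to T_1\to T_0\to M\to0$ as in Lemma \ref{L:resolution}. Each $T_i$ is rigid, so it has a sequence $0\to T_i\to U'_i\to U''_i\to0$ as in \eqref{E:approx}. The pushout $E$ of $T_0\leftarrow T_1\to U'_1$ fits into exact sequences
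\[
	0\to U'_1\to E\to M\to0\qquad\text{and}\qquad0\to T_0\to E\to U''_1\to0.
\]
The first splits, so $E\cong M\oplus U'_1$ and $\Ext^1_\La(U,E)=0$. The pushout $E'$ of $E\leftarrow T_0\to U'_0$ fits into exact sequences
\[
	0\to U'_0\to E'\to U''_1\to0\qquad\text{and}\qquad0\to E\to E'\to U''_0\to0.
\]
Both split. Thus $M$ is a summand of $E'\cong U'_0\oplus U''_1$, and $M\in\add(U)$.
\end{proof}

\section{An example}\label{S:example}

Let $\La=P(\mathbb{B}_3)$, with $\Delta$ the quiver $3\to1\to0\leftarrow2\leftarrow4$ and $\sigma=(1\,2)(3\,4)$. The arrows of degree one are $0\to1$, $0\to2$, $1\to4$ and $2\to3$. An indecomposable $H$-module is determined by its support, which is an interval in $\Delta$. The $H$-modules $\La_ie_v$ have the following supports.
\[
\begin{array}{c|ccccc}
 & v=0 & v=1 & v=2 & v=3 & v=4\\ \hline
i=0 & \{0\} & \{1,0\} & \{0,2\} & \{3,1,0\} & \{0,2,4\}\\
i=1 & \{1,0,2\} & \{1,0,2,4\} & \{3,1,0,2\} & \{1\} & \{2\}\\
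i=2 & \{3,1,0,2,4\} & \{2,4\} & \{3,1\} & \{4\} & \{3\}
\end{array}
\]
Each of the fifteen intervals occurs once, as in Lemma \ref{L:basic}(b). The indecomposable summands of $T$ are the fifteen modules $\La_{\geq i}e_v$, obtained by deleting the first $i$ entries of a column. For instance, $\La e_4$ is uniserial with composition factors $4,2,0,2,3$ from top to socle. It contributes itself, its submodule with composition factors $2,3$, and its socle. The summands of $T$ form nine $\sigma$-orbits, and they are the summands of the start module listed in \cite[Section~9.1]{EGL}.

\end{document}
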